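\documentclass[12pt]{article}
\usepackage{amsmath, amssymb}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{center}
\textbf{Stability of Steiner symmetrization\\ and the higher coefficients of univalent functions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\textbf{Abstract.} Let $f(z)=a_1z+a_0+a_{-1}/z+\ldots$ and $f^*(z)=a_1^*z+a_0^*+a_{-1}^*/z+\ldots$, with $a_1,a_1^*>0$, map $\{|z|>1\}$ conformally onto the exteriors of an arbitrary continuum and of its Steiner symmetrization. We show that the loss of capacity $\delta=\log(a_1/a_1^*)$ controls the whole expansion: $|a_{-n}-a_{-n}^*|\leqslant 18a_1\sqrt\delta$ and $|\re a_{-n}-a_{-n}^*|\leqslant 12n^2a_1\delta$ for all $n\geqslant1$, and $|\re a_0-a_0^*|\leqslant2(a_1-a_1^*)$. The powers of $\delta$ and the constant $2$ are best possible. We also prove that the P\'olya--Szeg\H{o} capacity inequality is stable, with the optimal exponent $1/2$, for arbitrary compact sets in every dimension. A sharp covering theorem for the class $\Sigma$ is given as an application.

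\textbf{Keywords:} Steiner symmetrization, capacity, stability, equilibrium measure, univalent function, covering theorem.

\begin{center}
\textbf{\S\,1. Introduction and statement of results}
\end{center}

We write points of $\mathbb R^d$, $d\geqslant2$, as $(x,y)$ with $x\in\mathbb R^{d-1}$ and $y\in\mathbb R$. For $d=2$ we also put $w=x+iy$. Given a compact set $E$, let $\ell(x)$ be the linear measure of the section $E_x=\{y:(x,y)\in E\}$. \textit{Steiner symmetrization} replaces $E$ by
$$
E^*=\{(x,y):E_x\neq\varnothing,\ 2|y|\leqslant\ell(x)\}.
$$
Suppose first that $E$ is a plane continuum with more than one point. Let
$$
f(z)=a_1z+a_0+\sum_{n\geqslant1}a_{-n}z^{-n},\qquad
f^*(z)=a_1^*z+a_0^*+\sum_{n\geqslant1}a^*_{-n}z^{-n}
$$
be the conformal maps of $D=\{z:|z|>1\}$ onto the unbounded complementary components of $E$ and $E^*$, normalized by $a_1,a_1^*>0$. The coefficients of $f^*$ are real, and $a_1$, $a_1^*$ are the logarithmic capacities of $E$, $E^*$. P\'olya and Szeg\H{o} [1] proved that
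$$
\delta:=\log\frac{a_1}{a_1^*}\geqslant0.\eqno(1)
$$
Dubinin [2] asked what symmetrization does to the remaining coefficients. He observed that $|a_0|$ and $|a_{-1}|$ can move in either direction, and he proved that
$$
a_1^2-a_1\re a_{-1}\geqslant (a_1^*)^2-a_1^*a_{-1}^*.\eqno(2)
$$
Our first theorem treats all the coefficients at once. None of them, except the irrelevant $\im a_0$, can change without a definite loss of capacity. On the unit circle, $f$ and $f^*$ denote radial limits.

\vskip0.3cm \textbf{Theorem 1.} \textit{For every non-degenerate continuum $E$,}
$$
\frac1{2\pi}\int_{-\pi}^{\pi}|\re f(e^{i\theta})-\re f^*(e^{i\theta})|\,d\theta\leqslant 9a_1\sqrt\delta,\eqno(3)
$$
$$
|\re a_0-a_0^*|\leqslant2(a_1-a_1^*),\eqno(4)
$$
\textit{and, for every $n\geqslant1$,}
$$
|a_{-n}-a_{-n}^*|\leqslant18a_1\sqrt\delta,\qquad
|\re a_{-n}-a_{-n}^*|\leqslant12n^2a_1\delta.\eqno(5)
$$
\textit{The constant $2$ in \textup{(4)} cannot be decreased. None of the exponents of $\delta$ in \textup{(3)} and \textup{(5)} can be increased.}

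\vskip0.3cm Theorem 1 is thus a stability theorem for (1) with absolute constants and no regularity assumption. Stability persists when there is no conformal map. Put $k(r)=-\log r$ for $d=2$ and $k(r)=r^{2-d}$ for $d\geqslant3$. The potential and the energy of a measure $\sigma$ are
$$
p_\sigma(X)=\int k(|X-Y|)\,d\sigma(Y),\qquad I(\sigma)=\int p_\sigma\,d\sigma .
$$
Let $V(E)$ be the least energy of a probability measure on $E$, and let $\mu_E$ be the minimizing (equilibrium) measure. The P\'olya--Szeg\H{o} inequality now reads $\delta:=V(E^*)-V(E)\geqslant0$. For plane continua this is the number in (1).

\vskip0.3cm \textbf{Theorem 2.} \textit{Let $E$ be any compact subset of the open unit ball of $\mathbb R^d$, $d\geqslant2$, with $V(E^*)\leqslant M<\infty$. Then there is a real number $c$ such that}
$$
\left|\int\varphi(x,y-c)\,d\mu_E-\int\varphi(x,y)\,d\mu_{E^*}\right|\leqslant C\,\|\varphi\|_{C^3}\sqrt\delta\eqno(6)
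$$
\textit{for all $\varphi\in C^3(\mathbb R^d)$, where $C$ depends only on $d$ and $M$. The exponent $1/2$ is best possible in every dimension.}

\vskip0.3cm In particular, after a vertical translation every multipole moment of a conductor differs by $O(\sqrt\delta)$ from that of its symmetrization.

One cannot replace the left-hand side of (6) by the measure of the symmetric difference of the sets. To see this, cut $N$ equally spaced vertical slots of width $1/(2N)$ and depth $1/2$ into the top of a unit square. Opposite them, cut slots of the same width and of depth $1/4$ into the bottom. As $N\to\infty$, the capacities of this comb $E$ and of $E^*$ both tend to that of the square. Yet the area of $E\triangle(E^*+ic)$ stays above a positive constant independent of $N$ and $c$.

The closest stability results that we know for Steiner symmetrization concern the perimeter of convex sets [3], the Dirichlet integral of log-concave functions [4], and functions of one variable [5]. In [5] the bound involves the measure of the set where the derivative is small. Our estimate along a vertical line is in the spirit of that paper. A maximum principle supplies the lower bound for the derivative that makes geometric hypotheses unnecessary.

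The proof of Theorem 1 uses a rearrangement of the boundary values of $\re f$, described in \S\,2. For functions holomorphic in the disc this construction is due to Baernstein and was compared with Steiner symmetrization by Pruss [6]. It reappears in Gross's conformal Skorokhod embedding [7]; see [8] for recent quantitative work. Lemma 1 below is its counterpart for functions with a pole. We combine it with a symmetrization inequality in an external field and with a remainder term in the Hardy--Littlewood inequality (compare [9]). The proofs are in \S\,3. We do not claim that the constants $9$, $18$ and $12n^2$, or the number of derivatives in (6), are optimal.

We record two consequences. The first concerns the class $\Sigma$ of univalent functions $z+a_0+a_{-1}/z+\ldots$ in $D$. It joins two classical facts into one sharp inequality: the omitted set lies in the disc $|w-a_0|\leqslant2$, and it meets each line in a set of measure at most $4$.

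\vskip0.3cm \textbf{Corollary 1.} \textit{Let $f\in\Sigma$, and let a line $l$ meet the complement of $f(D)$ in a non-empty set of linear measure $m$. Then}
$$
m+2\operatorname{dist}(a_0,l)\leqslant4 .
$$
\textit{For each $m\in[0,4]$, equality holds when $l$ is the imaginary axis and}
$$
f(z)=\sqrt{(z+1/z-2+m/2)^2-m^2/4}.
$$

\textbf{Corollary 2.} \textit{In the setting of Theorem 1, let $\im a_0=0$ and $0<\delta\leqslant1$. Then, with an absolute constant $C$,}
$$
\frac1{2\pi}\int_{-\pi}^{\pi}|f(e^{i\theta})-f^*(e^{i\theta})|\,d\theta\leqslant Ca_1\sqrt\delta\,\log\frac e\delta .
$$
\textit{The same bound holds for the Kantorovich distance between $\mu_E$ and $\mu_{E^*}$.}

\begin{center}
\textbf{\S\,2. Rearrangement of boundary values and of potentials}
\end{center}

For a bounded real function $u$ on the circle $[-\pi,\pi]$, let $u^\#$ be the even function which is non-increasing on $[0,\pi]$ and equimeasurable with $u$. We use the following standard facts [10]. The map $u\mapsto u^\#$ does not increase $L^2$ distances or Lipschitz constants. For bounded $\varphi$, $\psi$ and bounded $K=K^\#$,
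$$
\int\varphi\psi\,d\theta\leqslant\int\varphi^\#\psi^\#\,d\theta,\eqno(7)
$$
$$
\iint\varphi(\theta)\psi(\vartheta)K(\theta-\vartheta)\,d\theta\,d\vartheta\leqslant
\iint\varphi^\#(\theta)\psi^\#(\vartheta)K(\theta-\vartheta)\,d\theta\,d\vartheta.\eqno(8)
$$
Now take $u(\theta)=\re f(e^{i\theta})$, expand $u^\#\sim\sum_{n\geqslant0}c_n\cos n\theta$, and set
$$
f^\#(z)=a_1\Bigl(z-\frac1z\Bigr)+\sum_{n\geqslant0}c_nz^{-n}=a_1z+a_0^\#+\sum_{n\geqslant1}a^\#_{-n}z^{-n}.
$$
Then $\re f^\#(e^{i\theta})=u^\#(\theta)$ almost everywhere, and $a_0^\#=\re a_0$.

\vskip0.3cm \textbf{Lemma 1.} \textit{The function $f^\#$ is univalent in $D$, and the continuum $E^\#=\mathbb C\setminus f^\#(D)$ contains $E^*$. If $E=E^*$, then $f^\#=f$.}

\vskip0.3cm \textit{Proof.} Assume first that $E$ is the closed interior of an analytic Jordan curve. Then $u$ is real analytic and non-constant, so $u^\#$ is Lipschitz and strictly decreasing on $[0,\pi]$. Hence $f^\#$ is continuous up to the circle, and $v^\#(\theta)=\im f^\#(e^{i\theta})$ is odd and absolutely continuous. Let $[x_0,x_1]$ be the range of $u$. Define a continuous function $h$ on this interval by $h(u^\#(\theta))=v^\#(\theta)$, $0\leqslant\theta\leqslant\pi$.

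Consider the Douglas form
$$
\mathcal E(\varphi,\psi)=2\pi\sum_n|n|\,\hat\varphi(n)\overline{\hat\psi(n)}
=\frac1{2\pi}\iint\frac{(\varphi(\theta)-\varphi(\vartheta))(\psi(\theta)-\psi(\vartheta))}{|e^{i\theta}-e^{i\vartheta}|^2}\,d\theta\,d\vartheta .
$$
Let $R$ be a non-decreasing $C^1$ function, and put $v(\theta)=\im f(e^{i\theta})$. The function $f-a_1(z-1/z)$ is bounded and holomorphic in $D$, with real part $u$ on the circle. Together with Green's formula, this gives
$$
\int R'(x)\ell(x)\,dx=\int R(u)\,dv=2a_1\int R(u)\cos\theta\,d\theta-\mathcal E(R(u),u).
$$
Integration by parts gives likewise
$$
2\int R'(x)h(x)\,dx=\int R(u^\#)\,dv^\#=2a_1\int R(u^\#)\cos\theta\,d\theta-\mathcal E(R(u^\#),u^\#).
$$
Since $R(u)^\#=R(u^\#)$, by (7) the cosine integral in the second line is at least that in the first. Next replace the kernel in $\mathcal E(R(u),u)$ by its truncation $K(\theta)=\min(N,|e^{i\theta}-1|^{-2})$. The double integral becomes
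$$
2\int K\,d\theta\int R(u)u\,d\theta-2\iint R(u(\theta))u(\vartheta)K(\theta-\vartheta)\,d\theta\,d\vartheta .
$$
By (8) this does not increase when $u$ is replaced by $u^\#$. Letting $N\to\infty$, we find that $\mathcal E(R(u^\#),u^\#)\leqslant\mathcal E(R(u),u)$.

It follows that $\int R'(2h-\ell)\,dx\geqslant0$ for every such $R$. The function $\ell$ is continuous, and it is positive on $(x_0,x_1)$. Hence $2h\geqslant\ell>0$ there. So $f^\#(e^{i\theta})$ runs once, counterclockwise, round the Jordan curve $|y|=h(x)$. By the argument principle, $f^\#$ maps $D$ univalently onto the exterior of this curve, and $E^*\subset E^\#$.

In the general case apply this to $f_r(z)=f(rz)$, $r>1$, whose omitted set contains $E$. The functions $f_r^\#$ are univalent and omit $E^*$. As $r\downarrow1$, the boundary values of $\re f_r$ tend to $u$ in $L^2$, so $f_r^\#\to f^\#$ locally uniformly. By Hurwitz's theorem, $f^\#$ is univalent and omits $E^*$.

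Finally, if $E=E^*$, then $f^\#(D)\subset f(D)$ and the leading coefficients agree. Schwarz's lemma gives $f^\#=f$. The lemma is proved.

\vskip0.3cm \textbf{Lemma 2.} \textit{Let $g_0(z)=b_1z+b_0+\ldots$ and $g_1(z)=B_1z+B_0+\ldots$ be univalent in $D$, with $b_1,B_1>0$ and $g_1(D)\subset g_0(D)$. Then}
$$
|B_0-b_0|\leqslant2(B_1-b_1),\qquad|B_1B_{-1}-b_1b_{-1}|\leqslant B_1^2-b_1^2,
$$
$$
|B_{-n}-b_{-n}|\leqslant4n(B_1-b_1),\qquad n\geqslant1.
$$

\textit{Proof.} This is a standard use of Loewner's method ([11], Ch.~III). The map $g_0^{-1}\circ g_1$ can be approximated by slit maps. We may therefore assume that $g_0$ and $g_1$ are joined by univalent functions $g(z,t)=\beta_1(t)z+\beta_0(t)+\ldots$ satisfying
$$
\frac{\partial g}{\partial t}=z\frac{\partial g}{\partial z}\Bigl(1+\sum_{j\geqslant1}q_j(t)z^{-j}\Bigr),\qquad|q_j|\leqslant2.
$$
Comparing coefficients, we get $\dot\beta_1=\beta_1$, $\dot\beta_0=\beta_1q_1$, $\frac{d}{dt}(\beta_1\beta_{-1})=\beta_1^2q_2$, and
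$$
|\dot\beta_{-n}|\leqslant2\beta_1+2\sum_{j=1}^nj|\beta_{-j}|\leqslant(2+2n)\beta_1\leqslant4n\dot\beta_1 .
$$
Here we used Cauchy's inequality and the area theorem $\sum j|\beta_{-j}|^2\leqslant\beta_1^2$. Integration in $t$ proves the lemma.

\vskip0.3cm By (7), $\re a_{-1}\leqslant a^\#_{-1}$. So Lemmas 1 and 2 already contain both (1) and (2).

We turn to potentials in $\mathbb R^d$. Let $\gamma>0$ be defined by $-\Delta p_\sigma=\gamma\sigma$, and write
$$
\mathcal D(\varphi,\psi)=\int\nabla\varphi\cdot\nabla\psi,\qquad \mathcal D(\varphi)=\mathcal D(\varphi,\varphi).
$$
A tilde denotes symmetric decreasing rearrangement in $y$ for each fixed $x$. We use the P\'olya--Szeg\H{o} principle [1], [10]: if $\psi\geqslant0$ is a continuous, compactly supported function in $W^{1,2}$, then so is $\widetilde\psi$, and $\mathcal D(\widetilde\psi)\leqslant\mathcal D(\psi)$.

\vskip0.3cm \textbf{Lemma 3.} \textit{Let $\sigma$, $\sigma^*$ be probability measures on the unit ball. Suppose that $p=p_\sigma$ is continuous and $p^*=p_{\sigma^*}$ is bounded above. For $L>2$ put $\psi=(p-k(L))_+$ and $\psi^*=(p^*-k(L+2))_+$. Then, as $L\to\infty$,}
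$$
\mathcal D(\widetilde\psi-\psi^*)+\bigl[\mathcal D(\psi)-\mathcal D(\widetilde\psi)\bigr]\longrightarrow
\gamma\Bigl(I(\sigma)+I(\sigma^*)-2\int\widetilde p\,d\sigma^*\Bigr).
$$
\textit{In particular, the right-hand side is non-negative.}

\vskip0.3cm \textit{Proof.} The functions $\psi$ and $\widetilde\psi$ are positive on the unit ball. They vanish outside the ball of radius $L+1$, inside which $\psi^*>0$. Hence
$$
\mathcal D(\psi)=\gamma\bigl(I(\sigma)-k(L)\bigr),\qquad\mathcal D(\psi^*)=\gamma\bigl(I(\sigma^*)-k(L+2)\bigr),
$$
$$
\mathcal D(\widetilde\psi,\psi^*)=\mathcal D(\widetilde\psi,p^*)=\gamma\Bigl(\int\widetilde p\,d\sigma^*-k(L)\Bigr).
$$
The left-hand side in the lemma equals $\mathcal D(\psi)+\mathcal D(\psi^*)-2\mathcal D(\widetilde\psi,\psi^*)$. Since $k(L)-k(L+2)\to0$, the lemma follows.

\begin{center}
\textbf{\S\,3. Proofs}
\end{center}

\textit{Proof of Theorem }1. We compare both $f$ and $f^*$ with $f^\#$. By Lemma 1, Lemma 2 applies to the pair $f^*$, $f^\#$. Its first inequality is (4). For the rest, the key quantity is
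$$
\tau=a^\#_{-1}-\re a_{-1}=\frac1\pi\int(u^\#-u)\cos\theta\,d\theta\geqslant0 .
$$

\textit{Step }1. We show that
$$
\tau\leqslant8a_1\delta.\eqno(9)
$$
By scaling we may suppose that $E$ lies in the unit disc. Put $P=a_1^2+a_1\re a_{-1}$, and define $P^*$ and $P^\#$ in the same way from $f^*$ and $f^\#$. Let $\varepsilon$ be real with $|\varepsilon|\leqslant1/(2a_1)$. Let $\sigma$ be the image under $f$ of the probability measure $(1+2\varepsilon a_1\cos\theta)\,d\theta/(2\pi)$. Then $\int x\,d\sigma=\re a_0+\varepsilon P$.

Define a continuous function $G$ by
$$
G(f(z))=\log|z|+\varepsilon a_1\re(z-1/z)\quad(z\in D),\qquad G=0\ \text{ off }f(D).
$$
We have $\Delta G=2\pi\sigma$. For an analytic boundary this is Green's formula, and the general case follows by passing to the limit from $f(rz)$. Comparing the behaviour at infinity, we obtain
$$
p:=p_\sigma=\varepsilon(x-\re a_0)-\log a_1-G .
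$$
Thus $I(\sigma)=\varepsilon^2P-\log a_1$. On $E$ the potential $p$ depends on $x$ alone, so
$$
\widetilde p\geqslant\varepsilon(x-\re a_0)-\log a_1\quad\text{on }E^*.
$$
Construct $\sigma^*$ from $f^*$ with the same $\varepsilon$. It is a positive measure because $a_1^*\leqslant a_1$. Lemma 3 yields
$$
0\leqslant I(\sigma)+I(\sigma^*)-2\int\widetilde p\,d\sigma^*\leqslant\delta+2\varepsilon(\re a_0-a_0^*)+\varepsilon^2(P-P^*).
$$
Adding these inequalities for $\varepsilon=\pm1/(2a_1)$ gives $P^*-P\leqslant4a_1^2\delta$. By Lemma 2,
$$
P^\#-P^*\leqslant2\bigl(a_1^2-(a_1^*)^2\bigr)\leqslant4a_1^2\delta .
$$
Since $a_1\tau=P^\#-P$, we have (9).

\textit{Step }2. The functions $n^2\cos\theta\pm\cos n\theta$ are non-increasing on $[0,\pi]$, because $|\sin n\theta|\leqslant n\sin\theta$ there. Applying (7) to each of them and $u$, we get
$$
|\re a_{-n}-a^\#_{-n}|\leqslant n^2\tau\leqslant8n^2a_1\delta .
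$$
Lemma 2 gives $|a^\#_{-n}-a^*_{-n}|\leqslant4na_1\delta$. This proves the second inequality in (5).

\textit{Step }3. We estimate $u-u^\#$. Below, $t$ ranges over the open interval between the essential bounds of $u$. Let $A_t=\{u>t\}$ have measure $2\theta_t$, so that $0<\theta_t<\pi$. Put $A_t^\#=(-\theta_t,\theta_t)$. Then
$$
nc_n=\frac2\pi\int\sin n\theta_t\,dt,\qquad n\geqslant1 .
$$
Since $f^\#$ is univalent and has real coefficients, its derivative is positive at $\pm1/\rho$ for $0<\rho<1$. Averaging these two values gives
$$
a_1(1+\rho^2)>\sum_{n\ \mathrm{odd}}nc_n\rho^{n+1}
=\frac2\pi\int\frac{\rho^2(1+\rho^2)\sin\theta_t}{(1-\rho^2)^2+4\rho^2\sin^2\theta_t}\,dt .
$$
Letting $\rho\uparrow1$ and using Fatou's lemma, we obtain
$$
\int\frac{dt}{\sin\theta_t}\leqslant2\pi a_1.\eqno(10)
$$

Let $2s_t$ be the common measure of $A_t\setminus A_t^\#$ and $A_t^\#\setminus A_t$. Then $s_t\leqslant\min(\theta_t,\pi-\theta_t)\leqslant\pi/2$. The cosine decreases on $[0,\pi]$, so
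$$
\int_{A_t^\#}\cos\theta\,d\theta-\int_{A_t}\cos\theta\,d\theta\geqslant
2\int_{\theta_t-s_t}^{\theta_t}\cos\theta\,d\theta-2\int_{\theta_t}^{\theta_t+s_t}\cos\theta\,d\theta
$$
$$
=4\sin\theta_t\,(1-\cos s_t)\geqslant\frac{(4s_t)^2}{\pi^2}\sin\theta_t .
$$
The integral in $t$ of the left-hand side is $\pi\tau$. Also $\int4s_t\,dt=\int|u-u^\#|\,d\theta$. Cauchy's inequality, (10) and (9) now give
$$
\frac1{2\pi}\int|u-u^\#|\,d\theta\leqslant\frac1{2\pi}\sqrt{\pi^3\tau}\,\sqrt{2\pi a_1}\leqslant2\pi a_1\sqrt\delta.\eqno(11)
$$

\textit{Step }4. We estimate $u^\#-u^*$, where $u^*(\theta)=\re f^*(e^{i\theta})$. By the last assertion of Lemma 1, $u^*$ is also even and non-increasing on $[0,\pi]$. The measures $\mu_{E^\#}$ and $\mu_{E^*}$ are the images of $d\theta/(2\pi)$ under $f^\#$ and $f^*$. So, with $\nu=\mu_{E^\#}-\mu_{E^*}$,
$$
\frac1{2\pi}\int|u^\#-u^*|\,d\theta=\int_{\mathbb R}|\nu(\{x>t\})|\,dt=\int\varphi(x)\,d\nu,
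$$
where $\varphi'(t)=\operatorname{sgn}\nu(\{x>t\})$. The potential of $\mu_{E^\#}$ equals $-\log a_1$ on $E^\#\supset E^*$. Therefore
$$
I(\nu)=-\log a_1+2\log a_1-\log a_1^*=\delta,\qquad \mathcal D(p_\nu)=2\pi\delta .
$$
The set $E^\#$ lies in the disc $|w-a_0^\#|\leqslant2a_1$. Extend $\varphi(x)$ from this disc to the plane by inversion in its boundary. The extension $\Phi$ is bounded, and $\mathcal D(\Phi)\leqslant8\pi a_1^2$. Hence
$$
\frac1{2\pi}\int|u^\#-u^*|\,d\theta=\frac1{2\pi}\mathcal D(\Phi,p_\nu)\leqslant2a_1\sqrt\delta.\eqno(12)
$$

Inequalities (11) and (12) give (3) with the constant $2\pi+2$. The integral $\pi^{-1}\int ue^{in\theta}d\theta$ equals $a_{-n}$ for $n\geqslant2$ and $a_1+a_{-1}$ for $n=1$. Consequently
$$
|a_{-n}-a^*_{-n}|\leqslant(4\pi+4)a_1\sqrt\delta+a_1(1-e^{-\delta})\leqslant18a_1\sqrt\delta .
$$

\textit{Step }5. It remains to check sharpness. For $f(z)=z+e^{2i\alpha}/z$ with small $\alpha>0$, we have $f^*(z)=(z+1/z)\cos\alpha$. As $\alpha\to0$,
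$$
\delta\sim\alpha^2/2,\qquad\im a_{-1}\sim\sqrt{8\delta},\qquad\re a_{-1}-a^*_{-1}\sim-3\delta .
$$
This settles the exponents in (5), and hence the exponent in (3).

Next let $E$ consist of $[-2,2]$ and the two segments joining $2$ to $2-\kappa\pm i\varepsilon$, where $\kappa,\varepsilon>0$ are small. Then $E^*=[-2,2]$. As $\kappa\to0$, the set $E$ tends to a T-shaped continuum. The function $\sqrt{(w-2)^2+\varepsilon^2}$ maps the exterior of this continuum onto the exterior of $[-S,\varepsilon]$, where $S=\sqrt{16+\varepsilon^2}$. In the limit, therefore, $a_1=(S+\varepsilon)/4$ and $a_0=2+(\varepsilon-S)/2$. As $\varepsilon\to0$, we get $a_0/(a_1-1)\to2$. The theorem is proved.

\vskip0.3cm \textit{Proof of Theorem }2. Throughout, $C$ denotes constants depending only on $d$ and $M$. Let $E_j$ be the union of the closed dyadic cubes of side $2^{-j}$ that meet $E$. Then $E_j\downarrow E$ and $E_j^*\downarrow E^*$. So the least energies converge, and the equilibrium measures converge weakly. It is therefore enough to prove (6), with $|c|\leqslant2$, for a finite union of cubes.

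In that case $p=p_{\mu_E}$ is continuous. We have $p\leqslant V:=V(E)$ everywhere, $p=V$ on $E$, and $\widetilde p=V$ on $E^*$. Put
$$
p^*=p_{\mu_{E^*}},\qquad U=V-\widetilde p,\qquad U^*=V(E^*)-p^* .
$$
Let $B$ be the ball about the origin of radius $13+\sqrt{2d}$.

\textit{Step }1: \textit{the loss of energy.} Fix $x$. Where $p<V$, the function $y\mapsto p(x,y)$ is real analytic and constant on no interval. Let $\lambda(x,s)$ be the measure of $\{y:p(x,y)>s\}$, for $s$ strictly between the infimum and the maximum of $p(x,\cdot)$. On compact subintervals, $\lambda$ is continuous and strictly decreasing in $s$, and it is smooth except at finitely many critical values.

At a regular value $s$, let $y_1>\ldots>y_N$ be the roots of $p(x,y)=s$; here $N\geqslant2$. Put
$$
\alpha_i=\frac1{|p_y(x,y_i)|},\quad\xi_i=\nabla_xp(x,y_i),\quad A=\sum\alpha_i,\quad\bar\xi=\frac1A\sum\alpha_i\xi_i .
$$
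Then $\lambda_s=-A$ and $\nabla_x\lambda=A\bar\xi$. At the point $(x,\lambda/2)$ it follows that $\widetilde p_y=-2/A$ and $\nabla_x\widetilde p=\bar\xi$. Change variables from $y$ to $s$. For the function $\psi$ of Lemma 3 this gives
$$
\mathcal D(\psi)-\mathcal D(\widetilde\psi)=\iint_{s>k(L)}e\,dx\,ds,\qquad
e=\sum\frac1{\alpha_i}-\frac4A+\sum\alpha_i|\xi_i-\bar\xi|^2\geqslant0 .
$$
Apply Lemma 3 to $\mu_E$ and $\mu_{E^*}$. We obtain
$$
\mathcal D(\widetilde p-p^*)+\iint e\,dx\,ds\leqslant\gamma\delta.\eqno(13)
$$
The function $U-U^*$ vanishes quasi-everywhere on $E^*$, and the capacity of $E^*$ is bounded below in terms of $M$. Poincar\'e's inequality for such functions gives
$$
\int_B|U-U^*|\leqslant C\sqrt\delta.\eqno(14)
$$

Put $\beta=\max(0,\,1-2\alpha_1/A,\,1-2\alpha_N/A)\in[0,1]$. For $i=1$ and $i=N$ we have
$$
e\geqslant\frac1{\alpha_i}+\frac1{A-\alpha_i}-\frac4A=\frac{(A-2\alpha_i)^2}{A\alpha_i(A-\alpha_i)}\geqslant\frac4A\Bigl(1-\frac{2\alpha_i}A\Bigr)^2 .
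$$
So $e\geqslant4\beta^2/A$. We also regard $\beta$ as a function of $(x,y)$ with $y=\lambda(x,s)/2>0$, setting $\beta=0$ where $\widetilde p=V$. As $|dy|=(A/2)|ds|$, (13) implies
$$
\iint_{y>0}\beta^2\,\widetilde p_y^{\,2}\,dx\,dy\leqslant\gamma\delta.\eqno(15)
$$

\textit{Step }2: \textit{a lower bound for the vertical derivative.} We claim that
$$
yU^*\leqslant C\,U^*_y\quad\text{in }\ \Omega=(B\cap\{y>0\})\setminus E^*.\eqno(16)
$$
For $h>0$, the function $p^*(x,2h-y)-p^*(x,y)$ is bounded and superharmonic in $\{y>h\}\setminus E^*$. It tends to $0$ at infinity. Its boundary values are non-negative quasi-everywhere, since the reflection of $E^*\cap\{y\geqslant h\}$ in $\{y=h\}$ lies in $E^*$. Hence the function is non-negative. Differentiating at $y=h$, we find that $U^*_y\geqslant0$ in $\Omega$.

Now let $(x,y)\in\partial B$ with $y>0$. Let $r_\mp$ be its distances from the points $(x',\pm y')$ of $E^*$, so that $r_+^2-r_-^2=4yy'$ and $\min r_\pm^2\geqslant2d$. By the mean value theorem,
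$$
\frac{y-y'}{r_-^d}+\frac{y+y'}{r_+^d}\geqslant y\Bigl(\frac1{r_-^d}+\frac1{r_+^d}-\frac{2d}{\min r_\pm^{d+2}}\Bigr)\geqslant\frac y{\max r_\pm^d}.
$$
Integration against the symmetric measure $\mu_{E^*}$ shows that $y\leqslant CU_y^*$ on this hemisphere. Also $U^*\leqslant C$ there.

In $\Omega$ the function $U_y^*$ is harmonic, and $\Delta(yU^*)=2U^*_y\geqslant0$. Thus $yU^*-CU_y^*$ is subharmonic and bounded above in $\Omega$. For a suitable $C$, its upper limit is non-positive on the hemisphere, on $\{y=0\}$, and quasi-everywhere on $\partial E^*$. The extended maximum principle proves (16).

Let $Q=\{|x|<2,\ 0<y<12\}\subset B$. Recall that $0\leqslant\beta\leqslant1$ and that $\beta=0$ on $E^*$. From (13)--(16) and Cauchy's inequality we get
$$
\int_Q\beta yU\leqslant C\int_Q\bigl(|U-U^*|+\beta|\widetilde p_y|+|\widetilde p_y-p_y^*|\bigr)\leqslant C\sqrt\delta.\eqno(17)
$$

\textit{Step }3: \textit{the choice of $c$.} Let $|x|<2$ and $k(11)\leqslant s\leqslant k(10)$. Every point with $p=s$ lies at a distance between $9$ and $12$ from the origin. Moreover, $p(x,\cdot)$ is strictly monotone on $y>1$ and on $y<-1$. So $N=2$, and both $y_1$ and $-y_2$ lie in $(8,12]$. The quantities $\alpha_i$, $1/\alpha_i$ and $|\xi_i|$ are at most $C$.

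The midpoint $m(x,s)=(y_1+y_2)/2$ satisfies $|m|\leqslant2$, and
$$
2m_s=\alpha_2-\alpha_1,\qquad2\nabla_xm=\alpha_1\xi_1-\alpha_2\xi_2,
$$
$$
e=\frac{(\alpha_1-\alpha_2)^2}{\alpha_1\alpha_2A}+\frac{\alpha_1\alpha_2}A|\xi_1-\xi_2|^2 .
$$
Hence $m_s^2+|\nabla_xm|^2\leqslant Ce$. Let $c$ be the mean of $m$ over this cylinder in the variables $(x,s)$. By (13) and Poincar\'e's inequality, there is $s_0\in[k(11),k(10)]$ such that
$$
\int_{|x|<2}|m(x,s_0)-c|\,dx\leqslant C\sqrt\delta.\eqno(18)
$$

\textit{Step }4: \textit{comparison of level sets.} Fix $x$ with $|x|<2$. For $s_0\leqslant s<\max p(x,\cdot)$ put $S_s=\{y:p(x,y+c)>s\}$. The function $\sup S_s$ decreases in $s$, with derivative $-\alpha_1$ almost everywhere. The function $\lambda/2$ is locally absolutely continuous, with derivative $-A/2$. Therefore
$$
\sup S_s-\frac{\lambda(x,s)}2\leqslant q(s):=|m(x,s_0)-c|+\int_{s_0}^s\frac{\beta A}2\,ds' .
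$$
In the same way, $-\inf S_s-\lambda/2\leqslant q(s)$. So $S_s$ is a set of measure $\lambda$ contained in $[-\lambda/2-q,\,\lambda/2+q]$. The increasing measure-preserving map of $S_s$ into $[-\lambda/2,\lambda/2]$ therefore moves no point by more than $q$.

Let $\chi$ have Lipschitz constant at most $1$ and support in $\{|x|<2,\ |y|<4\}$. On this set both $p(x,y+c)$ and $\widetilde p(x,y)$ exceed $s_0$. Integrating over the levels, we find that
$$
\left|\int\chi(x,y)\bigl(p(x,y+c)-\widetilde p(x,y)\bigr)\,dy\right|\leqslant\int_{s>s_0}\lambda q\,ds
$$
$$
\leqslant C|m(x,s_0)-c|+\int_{s>s_0}\frac{\beta A}2\,\lambda\,(V-s)\,ds
\leqslant C|m(x,s_0)-c|+2\int_0^{12}\beta yU\,dy .
$$
The second inequality uses Fubini's theorem and the monotonicity of $\lambda$. Now integrate in $x$ and apply (17) and (18):
$$
\left|\iint\chi(x,y)\bigl(p(x,y+c)-\widetilde p(x,y)\bigr)\,dx\,dy\right|\leqslant C\sqrt\delta.\eqno(19)
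$$

Only the values of $\varphi$ on $\{|x|\leqslant1,\ |y|\leqslant3\}$ enter (6). Multiplying by a fixed cut-off function, we may suppose that $\varphi$ is supported in $\{|x|<2,\ |y|<4\}$. The difference in (6), multiplied by $\gamma$, then equals
$$
-\iint\Delta\varphi\,\bigl(p(x,y+c)-\widetilde p(x,y)\bigr)\,dx\,dy+\mathcal D(\varphi,\widetilde p-p^*).
$$
Inequalities (19) and (13) give (6).

For sharpness, let $E$ be the image of the ball of radius $1/2$ about the origin under the shear $(x,y)\mapsto(x,y+\varepsilon x_1)$. Then $E^*$ is that ball. The capacity of the ellipsoid $E$ is a smooth even function of $\varepsilon$, so $\delta=O(\varepsilon^2)$. Its equilibrium measure is the image under the shear of the uniform measure on the sphere. If $\varphi=x_1y$ near the supports, the left-hand side of (6) is thus $|\varepsilon|/(4d)$, whatever the value of $c$. (A bump function shows that $c$ must stay bounded as $\varepsilon\to0$.) The theorem is proved.

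\vskip0.3cm \textit{Proof of Corollary }1. After a rotation within $\Sigma$, we may suppose that $l=\{\re w=x_0\}$. Let $E$ be the complement of $f(D)$. By Lemma 1, $E^\#$ contains the vertical segment of length $m$ centred at $x_0$. If $m>0$, apply Lemma 2 to $g_0(z)=x_0+\frac m4(z-1/z)$ and $g_1=f^\#$. This gives
$$
|\re a_0-x_0|\leqslant2(1-m/4),
$$
which is the assertion. For $m=0$ it is the classical bound $|w-a_0|\leqslant2$ on $E$. The function in the statement omits exactly the T-shaped set $[-im/2,im/2]\cup[-2\sqrt{4-m},0]$ and has $a_0=m/2-2$. It therefore gives equality.

\vskip0.3cm \textit{Proof of Corollary }2. Write $f-f^*=(a_1-a_1^*)(z-1/z)+F$. On the circle, the first term is at most $2a_1\delta$ in modulus. The function $F$ is holomorphic in $D$ and real at infinity, and its real part on the circle is $u-u^*$. By (4) and the bounds $|f-a_0|\leqslant2a_1$, $|f^*-a_0^*|\leqslant2a_1$ on the circle, we have $|F|\leqslant8a_1$.

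Kolmogorov's weak-type inequality for conjugate functions and (3) show that the set $\{\theta:|F(e^{i\theta})|>a_1t\}$ has measure at most $C\min(1,\sqrt\delta/t)$. Integration over $0<t<8$ proves the first assertion. The second follows because $\theta\mapsto(f(e^{i\theta}),f^*(e^{i\theta}))$ defines a coupling of $\mu_E$ and $\mu_{E^*}$.

\begin{center}\textbf{Bibliography}\end{center}

\begin{enumerate}
\item G. P\'olya and G. Szeg\H{o}, \textit{Isoperimetric inequalities in mathematical physics}, Ann. of Math. Stud., vol. 27, Princeton Univ. Press, Princeton, NJ 1951.
\item V. N. Dubinin, ``Steiner symmetrization and the initial coefficients of univalent functions'', arXiv:1202.2633.
\item M. Barchiesi, F. Cagnetti and N. Fusco, ``Stability of the Steiner symmetrization of convex sets'', \textit{J. Eur. Math. Soc.} \textbf{15} (2013), 1245--1278.
\item M. Barchiesi, G. M. Capriani, N. Fusco and G. Pisante, ``Stability of P\'olya--Szeg\H{o} inequality for log-concave functions'', \textit{J. Funct. Anal.} \textbf{267} (2014), 2264--2297.
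\item A. Cianchi and N. Fusco, ``Dirichlet integrals and Steiner asymmetry'', \textit{Bull. Sci. Math.} \textbf{130} (2006), 675--696.
\item A. R. Pruss, \textit{Symmetrization, Green's functions, harmonic measures and difference equations}, Ph.D. thesis, Univ. of British Columbia, Vancouver 1996.
\item R. Gross, ``A conformal Skorokhod embedding'', \textit{Electron. Commun. Probab.} \textbf{24} (2019).
\item M. Boudabra, ``Quantitative Brownian symmetrization: stability and a sharp energy threshold'', arXiv:2512.12796.
\item A. Cianchi and A. Ferone, ``A strengthened version of the Hardy--Littlewood inequality'', \textit{J. London Math. Soc.} (2) \textbf{77} (2008), 581--592.
\item A. Baernstein II, \textit{Symmetrization in analysis}, with D. Drasin and R. S. Laugesen, Cambridge Univ. Press, Cambridge 2019.
\item G. M. Goluzin, \textit{Geometric theory of functions of a complex variable}, Transl. Math. Monogr., vol. 26, Amer. Math. Soc., Providence, RI 1969.
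\end{enumerate}

\end{document}
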